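\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem2}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\vp}{\varphi}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}

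\title{A short proof of norm resolvent convergence\\ for discretized Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cornean, Garde, and Jensen showed, for three classes of Fourier multipliers, that the multiplier plus a bounded H\"older continuous potential is the norm resolvent limit of its lattice discretizations, with an explicit rate. We give a short and self-contained proof of their theorem. It rests on the fact that their embedding of lattice operators into the continuum reproduces every low frequency multiplier exactly. Truncating the resolvent then reduces the free problem to two scalar inequalities, and no aliasing terms have to be estimated. One argument covers all three classes, under fewer hypotheses and with a rate that is never worse and sometimes better.
\end{abstract}

{\narrower\noindent\small\textbf{Keywords:} norm resolvent convergence, Fourier multiplier, continuum limit.\\
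\textbf{2020 Mathematics Subject Classification:} 47A10, 47A58, 42B15.\par}

\section{Introduction}\label{sec:intro}

We first fix the setting, which is that of Cornean, Garde, and Jensen~\cite{CGJ}. For a mesh size $h>0$ put
\begin{equation*}
\cH=L^2(\bR^d),\qquad \cH_h=\ell^2(h\bZ^d),\qquad
\norm{u}_{\cH_h}^2=h^d\sum_{k\in\bZ^d}\abs{u(k)}^2,
\end{equation*}
and let $I$ and $I_h$ be the identities on these spaces. With $\bT_h^d=[-\pi/h,\pi/h]^d$, the formulas
\begin{equation*}
(\cF f)(\xi)=\widehat f(\xi)=\frac{1}{(2\pi)^{d/2}}\int_{\bR^d}\e^{-\I x\cdot\xi}f(x)\di x,\qquad
(\sfF_hu)(\xi)=\frac{h^d}{(2\pi)^{d/2}}\sum_{k\in\bZ^d}u(k)\e^{-\I hk\cdot\xi}
\end{equation*}
define unitary operators $\cF\colon\cH\to L^2(\bR^d)$ and $\sfF_h\colon\cH_h\to L^2(\bT_h^d)$. A function and the operator of multiplication by it are denoted by the same symbol.

The lattice is related to the continuum through two band-limited functions $\vp_0,\psi_0\in\cH$ with biorthogonal integer translates; see Assumption~\ref{ass:gen}. They determine $J_h,\widetilde J_h\colon\cH_h\to\cH$ and $K_h\colon\cH\to\cH_h$ by
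\begin{equation*}
J_hu=\sum_{k\in\bZ^d}u(k)\vp_0(\cdot/h-k),\qquad
\widetilde J_hu=\sum_{k\in\bZ^d}u(k)\psi_0(\cdot/h-k),\qquad
K_h=(\widetilde J_h)^*.
\end{equation*}

We work with a single class of multipliers, which contains the three classes of~\cite{CGJ}.

\begin{assumption}\label{ass:G}
Let $\alpha>0$ and $\beta<2\alpha-1$. The function $G_0\colon\bR^d\to[0,\infty)$ is continuous, it is $C^1$ on $\bR^d\setminus\{0\}$, and for some $c,C,\rho>0$ it satisfies
\begin{enumerate}[\ \ (1)]
\item $\abs{\xi}\,\abs{\nabla G_0(\xi)}\leq C$ for $0<\abs{\xi}\leq\rho$,
\item $G_0(\xi)\geq c\abs{\xi}^\alpha$ and $\abs{\nabla G_0(\xi)}\leq C\abs{\xi}^\beta$ for $\abs{\xi}\geq\rho$.
\end{enumerate}
We write $\kappa=\min\{2,\alpha,2\alpha-\beta-1\}$, which is positive.
\end{assumption}

The free operators are $H_0=\cF^*G_0\cF$ on $\cH$ and $H_{0,h}=\sfF_h^*(G_0\circ s_h)\sfF_h$ on $\cH_h$, where
\begin{equation*}
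s_h(\xi)=\bigl(\tfrac2h\sin(\tfrac h2\xi_1),\ldots,\tfrac2h\sin(\tfrac h2\xi_d)\bigr),\qquad\xi\in\bT_h^d.
\end{equation*}
Let $V$ be real, bounded, and H\"older continuous of order $\theta\in(0,1]$, and set $V_h(k)=V(hk)$. The operators to be compared are
\begin{equation*}
H=H_0+V\qquad\text{and}\qquad H_h=H_{0,h}+V_h.
\end{equation*}
If $\abs{\psi_0(x)}\leq C(1+\abs{x})^{-\tau}$ for some $\tau>d$, the result reads as follows.

\begin{theorem2}
Let $0<\nu\leq\theta$ with $\nu<\tau-d$, and put $\gamma=\min\{\kappa,\nu\}$. Then
\begin{equation*}
\norm{J_h(H_h-zI_h)^{-1}K_h-(H-zI)^{-1}}_{\cB(\cH)}\leq Ch^\gamma,\qquad 0<h\leq1,
\end{equation*}
uniformly for $z$ in compact subsets of $\bC\setminus\bR$.
\end{theorem2}

The full statement is Theorem~\ref{thm:main}. Corollary~\ref{cor:CGJ} checks that it contains every case of the main theorem of~\cite{CGJ}, which is Theorem~4.4 there. The standard examples are:
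\begin{itemize}
\item $H_0=(-\Delta)^{s/2}$ for any $s>0$, where $\alpha=s$, $\beta=s-1$, and $\kappa=\min\{s,2\}$.
\item $H_0=\sqrt{-\Delta+m^2}-m$ for $m\geq0$, where $\alpha=1$, $\beta=0$, and $\kappa=1$.
\end{itemize}
When $\tau>d+\theta$ one may take $\nu=\theta$, whereas the corresponding exponent in~\cite{CGJ} is always smaller than~$\theta$.

Results of this type go back to Nakamura and Tadano~\cite{NT}, who treated the Laplacian with an orthonormal embedding. They also allow unbounded potentials, which are considered neither in~\cite{CGJ} nor here. Their method splits the difference of the free resolvents into two parts, one of which is the projection error $(J_hK_h-I)(H_0-zI)^{-1}$. Each part is written as a sum over shifts by the dual lattice, and the unshifted term and the shifted, or aliasing, terms are estimated separately. This method is followed in~\cite{CGJ}, and in later work on Dirac operators~\cite{CGJ2}, Hodge--Dirac operators~\cite{MP}, and general lattices~\cite{MNT}. In~\cite{CGJ} the comparison of the symbols is moreover divided into four cases: smooth symbols with $\beta\geq0$, smooth symbols with $\beta<0$, and two non-smooth classes.

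Aliasing is absent for the Whittaker--Shannon embedding. The difference of the free resolvents is then itself a Fourier multiplier, and only two suprema have to be bounded; see Niwi\'nski~\cite{N} for a free Dirac-type operator. That argument depends on the particular embedding, whose generator does not have the decay required above.

Our proof makes a reduction to two suprema available for every embedding in~\cite{CGJ}. It differs from the proof in~\cite{CGJ} in three ways.
\begin{enumerate}[\ \ (a)]
\item We truncate the resolvent \emph{before} embedding it. The truncated operator is reproduced exactly (Lemma~\ref{lem:exact}), and the remainder is small in norm, so what the embedding does to it never has to be computed.
\item We differentiate $(G_0-z)^{-1}$ rather than $G_0$. One inequality, \eqref{eq:symbol}, then replaces the four cases.
\item The potential is added by an identity between bounded operators, \eqref{eq:identity}, which uses the free estimate as a whole. The projection error is therefore not needed at any stage.
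\end{enumerate}

Some ingredients are taken from the earlier papers. Formula~\eqref{eq:FJ} is standard and appears in~\cite{NT,CGJ}. Lemma~\ref{lem:exact} is a relative of the sampling theorem, and the low frequency cancellation behind it occurs within the proofs of~\cite[Lemma~2.2]{NT} and~\cite[Lemma~3.3]{CGJ}. The idea of treating the potential through resolvent identities and a Schur test for $V_hK_h-K_hV$ comes from~\cite{NT}. Our Proposition~\ref{prop:V} is that test, with a pointwise bound in place of the splitting of the kernel and the optimization in~\cite[Lemma~2.6]{NT} and~\cite[Proposition~4.3]{CGJ}. No result of these papers is assumed below.

Section~\ref{sec:biorth} proves the reproduction property, section~\ref{sec:free} treats the free operators, and section~\ref{sec:pot} includes the potential and completes the proof. Throughout, $C$ denotes a constant that may change from line to line. It is independent of $h$, and of $z$ in the compact set under consideration.

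\section{Biorthogonal systems at low frequencies}\label{sec:biorth}

The hypotheses on $\vp_0$ and $\psi_0$ are those of~\cite[Assumption~2.8]{CGJ}, without the lower bounds on $\abs{\widehat\vp_0}$ and $\abs{\widehat\psi_0}$ imposed there.

\begin{assumption}\label{ass:gen}
The families $\{\vp_0(\cdot-k)\}_{k\in\bZ^d}$ and $\{\psi_0(\cdot-k)\}_{k\in\bZ^d}$ are biorthogonal Riesz sequences in $\cH$. The functions $\widehat\vp_0$ and $\widehat\psi_0$ are essentially bounded and supported in $[-3\pi/2,3\pi/2]^d$.
\end{assumption}

By definition, the Riesz property says that $J_1$ and $\widetilde J_1$ are bounded and bounded below, and biorthogonality says that $K_1J_1=I_1$. Scaling gives
\begin{equation}\label{eq:JK}
\norm{J_h}\leq C,\qquad\norm{K_h}\leq C,\qquad K_hJ_h=I_h,\qquad h>0.
\end{equation}
By low frequencies we mean those in the cube $Q_h=(-\frac{\pi}{2h},\frac{\pi}{2h})^d\subset\bT_h^d$.

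\begin{lemma}\label{lem:exact}
Suppose Assumption~{\rm\ref{ass:gen}} holds. If $m\in L^\infty(\bR^d)$ vanishes outside $Q_h$, then
\begin{equation*}
J_h(\sfF_h^*m\sfF_h)K_h=\cF^*m\cF.
\end{equation*}
\end{lemma}

\begin{proof}
Let $E\colon L^2(Q_h)\to\cH$ and $E_h\colon L^2(Q_h)\to\cH_h$ be extension by zero followed by $\cF^*$ and $\sfF_h^*$, respectively. Both are isometries, and the claim is that $J_hE_hmE_h^*K_h=EmE^*$.

Put $a(\xi)=(2\pi)^{d/2}\widehat\vp_0(h\xi)$ and $b(\xi)=(2\pi)^{d/2}\widehat\psi_0(h\xi)$. The Fourier transform of $\vp_0(\cdot/h-k)$ is $h^d\e^{-\I hk\cdot\xi}\widehat\vp_0(h\xi)$. Hence, for finitely supported $u$,
\begin{equation}\label{eq:FJ}
\cF J_hu=a\,(\sfF_hu)^{\mathrm{per}},
\end{equation}
where the superscript denotes the $(2\pi/h)\bZ^d$-periodic extension. Since $a$ is bounded and compactly supported, \eqref{eq:FJ} extends to all $u\in\cH_h$ by continuity.

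If $u=E_hg$, then $(\sfF_hu)^{\mathrm{per}}$ consists of one copy of $g$ on each cube $Q_h+2\pi j/h$, $j\in\bZ^d$, and is zero elsewhere. For $j\neq0$ every point of that cube has a coordinate of modulus greater than $3\pi/(2h)$, so $a$ vanishes there. Thus $J_hE_h=Ea$. In the same way $\widetilde J_hE_h=Eb$, and taking adjoints gives $E_h^*K_h=\overline bE^*$. By~\eqref{eq:JK},
\begin{equation*}
\overline ba=\overline bE^*Ea=E_h^*K_hJ_hE_h=1\qquad\text{on }L^2(Q_h).
\end{equation*}
Therefore $(J_hE_h)m(E_h^*K_h)=Eam\overline bE^*=EmE^*$.
\end{proof}

\section{Estimates for the multipliers}\label{sec:free}

For $z\in\bC\setminus[0,\infty)$ put $r_z=(G_0-z)^{-1}$. The free resolvents are
\begin{equation*}
R_0=(H_0-zI)^{-1}=\cF^*r_z\cF,\qquad
R_{0,h}=(H_{0,h}-zI_h)^{-1}=\sfF_h^*(r_z\circ s_h)\sfF_h.
\end{equation*}
We need two facts about their symbols.

\begin{lemma}\label{lem:symbol}
Suppose Assumption~{\rm\ref{ass:G}} holds, and let $K\subset\bC\setminus[0,\infty)$ be compact. Then, for $z\in K$ and $h>0$,
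\begin{equation*}
\sup_{\bR^d\setminus Q_h}\abs{r_z}\leq Ch^\kappa
\qquad\text{and}\qquad
\sup_{\bT_h^d}\abs{r_z\circ s_h-r_z}\leq Ch^\kappa.
\end{equation*}
\end{lemma}

\begin{proof}
Compactness of $K$ gives $\abs{r_z}\leq C(1+G_0)^{-1}$, and we have $\nabla r_z=-r_z^2\nabla G_0$. So $\abs{r_z(\xi)}+\abs{\xi}\abs{\nabla r_z(\xi)}$ is at most $C$ for $0<\abs{\xi}\leq\rho$, and at most $C(\abs{\xi}^{-\alpha}+\abs{\xi}^{1+\beta-2\alpha})$ for $\abs{\xi}\geq\rho$. By the choice of $\kappa$,
\begin{equation}\label{eq:symbol}
\abs{r_z(\xi)}+\abs{\xi}\,\abs{\nabla r_z(\xi)}\leq C\abs{\xi}^{-\kappa},\qquad\xi\neq0.
\end{equation}
The first estimate follows, since $\abs{\xi}\geq\pi/(2h)$ outside $Q_h$.

For the second, we may assume $\xi\in\bT_h^d\setminus\{0\}$, because $s_h(0)=0$. The inequality $\abs{\sin t-t}\leq\abs{t}^3/6$ gives $\abs{s_h(\xi)-\xi}\leq h^2\abs{\xi}^3/24$. Since $(\sin t)/t\geq2/\pi$ for $0<\abs{t}\leq\pi/2$, every point $\eta$ of the segment from $\xi$ to $s_h(\xi)$ satisfies $\abs{\eta}\geq2\abs{\xi}/\pi$. Integrating $\nabla r_z$ along this segment and using~\eqref{eq:symbol}, we get
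\begin{equation*}
\abs{r_z(s_h(\xi))-r_z(\xi)}\leq Ch^2\abs{\xi}^3\abs{\xi}^{-1-\kappa}
=Ch^\kappa(h\abs{\xi})^{2-\kappa}.
\end{equation*}
The last factor is bounded, as $\kappa\leq2$ and $h\abs{\xi}\leq\pi\sqrt d$.
\end{proof}

\begin{proposition}\label{prop:free}
Suppose Assumptions~{\rm\ref{ass:G}} and~{\rm\ref{ass:gen}} hold, and let $K\subset\bC\setminus[0,\infty)$ be compact. Then
\begin{equation*}
\norm{J_hR_{0,h}K_h-R_0}_{\cB(\cH)}\leq Ch^\kappa,\qquad z\in K,\quad h>0.
\end{equation*}
\end{proposition}

\begin{proof}
Let $m$ equal $r_z$ on $Q_h$ and zero elsewhere. By Lemma~\ref{lem:exact},
\begin{equation*}
J_hR_{0,h}K_h-R_0=J_h\sfF_h^*(r_z\circ s_h-m)\sfF_hK_h-\cF^*(r_z-m)\cF.
\end{equation*}
The first estimate in Lemma~\ref{lem:symbol} says that $\abs{r_z-m}\leq Ch^\kappa$ on $\bR^d$. Adding the second gives $\abs{r_z\circ s_h-m}\leq Ch^\kappa$ on $\bT_h^d$. The claim now follows from~\eqref{eq:JK}.
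\end{proof}

\section{Including the potential}\label{sec:pot}

The remaining hypotheses are those of~\cite[Assumptions~4.1 and~4.2]{CGJ}.

\begin{assumption}\label{ass:V}
The potential $V\colon\bR^d\to\bR$ is bounded, and for some $\theta\in(0,1]$ and $\tau>d$,
\begin{equation*}
\abs{V(x)-V(y)}\leq C\abs{x-y}^\theta,\qquad
\abs{\psi_0(x)}\leq C(1+\abs{x})^{-\tau},\qquad x,y\in\bR^d.
\end{equation*}
We let $\nu$ be any fixed number with $0<\nu\leq\theta$ and $\nu<\tau-d$.
\end{assumption}

\begin{proposition}\label{prop:V}
Suppose Assumptions~{\rm\ref{ass:gen}} and~{\rm\ref{ass:V}} hold. Then
\begin{equation*}
\norm{V_hK_h-K_hV}_{\cB(\cH,\cH_h)}\leq Ch^\nu,\qquad h>0.
\end{equation*}
\end{proposition}

\begin{proof}
As $V$ is bounded and $\nu\leq\theta$, we have $\abs{V(x)-V(y)}\leq C\abs{x-y}^\nu$ for all $x,y$. Put $w(y)=(1+\abs{y})^{\nu-\tau}$. Since $\tau-\nu>d$, both $\int w$ and $\sup_y\sum_{k\in\bZ^d}w(y-k)$ are finite. Let $f\in\cH$ and $u=(V_hK_h-K_hV)f$. By the definition of $K_h$,
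\begin{align*}
\abs{u(k)}&=h^{-d}\Bigl\lvert\int_{\bR^d}\bigl(V(hk)-V(x)\bigr)\overline{\psi_0(x/h-k)}f(x)\di x\Bigr\rvert\\
&\leq Ch^{\nu-d}\int_{\bR^d}w(x/h-k)\abs{f(x)}\di x.
\end{align*}
The measure $w(x/h-k)\di x$ has total mass $h^d\int w$, so the Cauchy--Schwarz inequality gives
\begin{equation*}
h^d\sum_{k\in\bZ^d}\abs{u(k)}^2
\leq Ch^{2\nu}\int_{\bR^d}\sum_{k\in\bZ^d}w(x/h-k)\abs{f(x)}^2\di x
\leq Ch^{2\nu}\norm{f}^2.\qedhere
\end{equation*}
\end{proof}

The two propositions yield the main result.

\begin{theorem}\label{thm:main}
Suppose Assumptions~{\rm\ref{ass:G}} and~{\rm\ref{ass:gen}} hold. If $V\equiv0$, put $\gamma=\kappa$. Otherwise suppose that Assumption~{\rm\ref{ass:V}} holds as well, and put $\gamma=\min\{\kappa,\nu\}$. Then for every compact $K\subset\bC\setminus[-\norm{V}_\infty,\infty)$ there is $C>0$ such that
\begin{equation}\label{eq:main}
\norm{J_h(H_h-zI_h)^{-1}K_h-(H-zI)^{-1}}_{\cB(\cH)}\leq Ch^\gamma,\qquad z\in K,\quad0<h\leq1.
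\end{equation}
\end{theorem}

\begin{proof}
For $V\equiv0$ this is Proposition~\ref{prop:free}. In general, $H$ and $H_h$ are self-adjoint and bounded below by $-\norm{V}_\infty$. Together with~\eqref{eq:JK}, this shows that
\begin{equation*}
R=(H-zI)^{-1},\qquad R_h=(H_h-zI_h)^{-1},\qquad L_h=I-J_hR_hV_hK_h
\end{equation*}
are bounded uniformly in $h$ and $z\in K$. The second resolvent identity and $K_hJ_h=I_h$ give
\begin{equation*}
R_0(I-VR)=R,\qquad L_hJ_hR_{0,h}=J_h(I_h-R_hV_h)R_{0,h}=J_hR_h.
\end{equation*}
Hence $L_h(J_hR_{0,h}K_h-R_0)(I-VR)=J_hR_hK_h(I-VR)-L_hR$. Expanding the right hand side and rearranging, we obtain
\begin{equation}\label{eq:identity}
J_hR_hK_h-R=L_h\bigl(J_hR_{0,h}K_h-R_0\bigr)(I-VR)-J_hR_h\bigl(V_hK_h-K_hV\bigr)R.
\end{equation}
The first term has norm at most $Ch^\kappa$ by Proposition~\ref{prop:free}, and the second has norm at most $Ch^\nu$ by Proposition~\ref{prop:V}.
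\end{proof}

It remains to match the parameters with those of~\cite{CGJ}. That paper also requires $G_0$ to vanish at the origin and to be even in each variable, but neither condition is needed here.

\begin{corollary}[{\cite[Theorem~4.4]{CGJ}}]\label{cor:CGJ}
Suppose Assumption~{\rm\ref{ass:gen}} holds. If $V\equiv0$, put $\theta'=\infty$. Otherwise suppose that Assumption~{\rm\ref{ass:V}} holds, and define $\theta'$ by $1/\theta'=1/\theta+1/(\tau-d)$. Then \eqref{eq:main} holds for every compact $K\subset\bC\setminus\bR$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $0\leq G_0\in C^1(\bR^d)$, with $G_0(\xi)\geq c\abs{\xi}^\alpha$ for some $c>0$ and $\abs{\nabla G_0(\xi)}\leq C\abs{\xi}^\beta$ when $\abs{\xi}$ is large. Here $\alpha>\frac12$, $\beta>-\frac12$, $\alpha\leq1+\beta<2\alpha\leq3+\beta$, and
\begin{equation*}
\gamma=\min\{2\alpha-1,2\alpha-\beta-1,\theta'\}.
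\end{equation*}
\item $G_0(\xi)=\abs{\xi}^\alpha+\widetilde G_0(\xi)$, with $0\leq\widetilde G_0\in C^1(\bR^d)$ and $\abs{\nabla\widetilde G_0(\xi)}\leq C\abs{\xi}^{\tilde\beta}$ when $\abs{\xi}$ is large. Here $\frac12<\alpha\leq1$, $0\leq\tilde\beta<2\alpha-1$, and $\gamma=\min\{2\alpha-\tilde\beta-1,\theta'\}$.
\item $G_0(\xi)=\abs{\xi}^\alpha$ with $0<\alpha\leq1$, and $\gamma=\min\{\alpha,\theta'\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\beta=\tilde\beta$ in (ii) and $\beta=\alpha-1$ in (iii). The gradient of a $C^1$ function is locally bounded, and the gradient of $\abs{\xi}^\alpha$ has length $\alpha\abs{\xi}^{\alpha-1}$. So Assumption~\ref{ass:G} holds in all three cases. In each of them $2\alpha-\beta-1\leq\min\{2,\alpha\}$, and thus $\kappa=2\alpha-\beta-1\geq\gamma$. If $V\not\equiv0$, then $\theta'<\min\{\theta,\tau-d\}$, so we may take $\nu=\theta'\geq\gamma$. Now apply Theorem~\ref{thm:main}.
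\end{proof}

\end{document}
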